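\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}[subsection]{Example}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathfrak N}
\newcommand{\G}{\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Num}{Num}

\title[Indices of Calabi--Yau surface pairs]{Classification of the indices of klt Calabi--Yau surface pairs in every characteristic}
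\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every characteristic, including $2$ and $3$, the indices of klt Calabi--Yau surface pairs with standard coefficients are exactly the integers $I\ne60$ with $\varphi(I)\le20$.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Let $(X,B)$ be a projective klt surface pair with $K_X+B\equiv0$ and with standard coefficients $1-1/r$, $r\in\ZZ_{>0}$. We call it a \emph{Calabi--Yau pair}. Its \emph{index} is the least $I>0$ with $I(K_X+B)\sim0$. These pairs arise by adjunction from threefolds. Control of their index is an ingredient of the proof of abundance for threefolds in large characteristic \cite{BWX2}.

Over $\CC$ the canonical cover of degree $I$ is birational to a K3 or abelian surface, and this determines the possible indices \cite{Ni,MO,Is}. In characteristic $p$ the cover is inseparable when $p\mid I$, and it need not be normal. For $p=2,3$ there are also quasi-elliptic fibrations and inseparable boundary multisections. Bernasconi, Witaszek and Xu proved that $p\nmid I$ and $I\le66$ when $p>42$ \cite[Corollary 1.3]{BWX}. They left the following open.

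\begin{problem}[{\cite[\S1, Question (2)]{BWX}}]
Find an explicit bound for $I$ in characteristic $p<42$.
\end{problem}

For $B=0$ a bound independent of $p$ is due to Kawakami \cite{Ka}. The orders of automorphisms and of $\mu_n$-actions on K3 surfaces in characteristic $p$ were studied by Keum \cite{Ke} and Matsumoto \cite{Ma}. Those results apply only once the cover is known to be a K3 surface.

We solve the problem by finding all the indices. The list does not depend on $p$, and its largest member is $66$. Almost all of the difficulty is in characteristics $2$ and $3$.

The method is as follows. If $p\mid I$, a trivialization of $I(K_X+B)$ gives a logarithmic $1$-form. If the lifting of the pair to characteristic zero is obstructed, this form vanishes on a curve which is not negative definite. Adjunction on that curve, both on $X$ and on the normalized cover, leaves few configurations. The curve is analogous to the conductrix used by Ekedahl and Shepherd-Barron for Enriques surfaces \cite{ES}.

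Section 1 contains the preliminaries. The theorem, its corollary and the examples are in \S2. In \S3 we choose a convenient model, and in \S4 we treat surfaces with a fibration. The remaining surfaces are treated in \S5 for $p\nmid I$ and in \S\S6--9 for $p\mid I$.

\section{\bf Preliminary facts}

The ground field is algebraically closed of characteristic $p>0$. We use the terminology and the theory of the different from \cite{Ko}, and Mumford's intersection numbers on normal surfaces.

\subsection{Notation}
Put $c=1-1/p$ and $\II=\{n\ne60\mid\varphi(n)\le20\}$. This set is closed under taking divisors. It consists of $1,\dots,22$ and
\[
24,25,26,27,28,30,32,33,34,36,38,40,42,44,48,50,54,66 .
\]
The log discrepancy of a divisor $E$ with respect to $(X,B)$ is $a(E)$. For a curve $\G\subset X$ put $r_\G=1/a(\G)$ and $\hG=\G/r_\G$. The Cartier index of $K_X+B$ at $x$ is $r_x$. A point $x\in\G$ is \emph{ordinary} on $\G$ if $r_x=r_\G$, and \emph{special} otherwise. A \emph{fibration} is a morphism onto a curve with $f_*\OO=\OO$.

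The minimal model program and abundance hold for klt surfaces \cite{Ta}. Hence on a Calabi--Yau pair the index is finite, negative definite configurations can be contracted, and a nonzero effective nef divisor of square zero defines a fibration.

Fix a function $h$ with $\dv h=I(K_X+B)$. If $m\mid I$ and $p\nmid m$, the normalized cover given by $h^{1/m}$ is a Calabi--Yau pair of index $I/m$. If $X$ is rational, $I$ is the common denominator of the crepant boundary on any smooth model.

\begin{theorem}[\cite{Ni,MO,Is}]\label{zero}
In characteristic zero, the index of a Calabi--Yau pair belongs to $\II$. So does the order of a finite group acting on a K3 surface and faithfully on its $2$-form.
\end{theorem}

\subsection{Signatures}\label{sig}
A \emph{signature} is the list of orders $r_1,\dots,r_s$ of some nonzero elements of $\QQ/\ZZ$ with sum zero. Each $r_i$ divides the least common multiple of the others. Put $n=\lcm r_i$. There is a complex cyclic cover of $\PP^1$ of degree $n$ and genus $g_0$, where
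\[
2g_0-2=n\Big(-2+\sum(1-1/r_i)\Big).
\]
If $g_0=0$, the signature is empty or $(n,n)$. If $g_0=1$, then $n\in\{2,3,4,6\}$. If $g_0\ge2$, then $n\le4g_0+2$ by Wiman's theorem.

\subsection{Logarithmic forms}\label{forms}
Let $h$ be any function on a normal surface $S$ which is not a $p$-th power, and let $\eta=dh/h$. For a divisor $E$ over $S$, let $\mu(E)\ge0$ be the order of $\eta$ along $E$ as a section of $\Omega^1(\log E)$.

If $p\nmid\ord_Eh$, then $E$ is a pole and $\mu(E)=0$. Otherwise, up to a $p$-th power, $h=1+x^{\mu(E)}\psi$ with $x$ a uniformizer and $\psi$ a unit. Here either $p\nmid\mu(E)$, or $\psi|_E$ is not a $p$-th power.

Call $E$ \emph{ramified} if it is a pole or if $p\nmid\mu(E)$. Then $\ord_E\eta=\mu(E)-1$, and the cover given by $h^{1/p}$ has ramification index $\rho=p$ along $E$. For unramified $E$ we have $\ord_E\eta=\mu(E)$ and $\rho=1$.

\begin{lemma}\label{log}
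\textup{(1)} On a smooth model let $E$ be a component of a divisor $D'$. Suppose that near $E$ the divisor $D'$ has simple normal crossings and contains the poles of $\eta$. Let $M'$ be the zero divisor of $\eta$ as a section of $\Omega^1(\log D')$. Then
\[
M'\cdot E\le\max\{0,(K+D')\cdot E\},
\]
and $M'\cdot E\le0$ if $p\nmid\mu(E)$. If $E$ is a pole, then $M'\cap E=\emptyset$.

\textup{(2)} Let $\pi\colon S'\to S$ be the normalized cover given by $h^{1/p}$, and let $K_S+\Delta\equiv0$. Then $K_{S'}+\Delta'\equiv0$, where a coefficient $1-a$ along $E$ is replaced by $1-\rho(a-c\mu(E))$.
\end{lemma}
\begin{proof}
(1) The form gives a nonzero map $\OO_E(M')\to\Omega^1(\log D')|_E$. The target is an extension of $\OO_E$ by $\OO_E(K+D')$. The residue component is nonzero if $p\nmid\mu(E)$, and it is a nonzero constant if $E$ is a pole.

(2) The quotient of $S$ by $\ker\eta$ is the Frobenius image of $S'$. The canonical bundle formula of \cite{RS} gives $K_{S'}\equiv\pi^*(K_S-c\dv\eta)$.
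\end{proof}

\section{\bf The classification and its corollary}

\begin{theorem}\label{main}
Over an algebraically closed field of any characteristic $p>0$, the set of indices of Calabi--Yau pairs is $\II$.
\end{theorem}

\begin{corollary}
In every characteristic $I\le66$, and this bound is attained. No prime greater than $19$ divides $I$. In particular the canonical cover is always tame if and only if $p>19$.
\end{corollary}

We first show that every member of $\II$ occurs. The weights below come from Reid's list of K3 hypersurfaces \cite{IF}; for $I=66$ compare \cite{ETW}.

\begin{example}\label{even}
Every even member of $\II$ divides $2n$, where $n=w_1+w_2+w_3$ for one of the triples
\begin{gather*}
(5,6,22),\ (4,5,18),\ (7,8,10),\ (3,5,16),\ (4,5,13),\ (1,6,14),\ (5,7,8),\\
(3,5,11),\ (1,5,12),\ (3,4,10),\ (2,5,9),\ (1,4,10),\ (1,4,9),\ (1,5,7).
\end{gather*}
For each $i$ there is a monomial $x_i^k$ or $x_i^kx_j$ of weight $2n$ with $k\ge3$. Since $k\ge3$, the vector $(1,1,1)$ is a positive combination of the three exponent vectors.

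Let $\Pi$ be a unimodular triangle in a lattice $L$, and let $w$ be its point with barycentric coordinates $w_i/n$. Regard the exponent vectors as the values at the vertices of affine functions $v_1,v_2,v_3$. Then $\min_\Pi v_i=0$ and $v_i(w)=2$, and the linear parts of the $v_i$ span a complete fan.

For $n'\mid n$ put $L'=L+\ZZ n'w$. The $v_i$ are integral on $L'$. Let $X$ be the toric surface with this fan and character lattice $L'$. Let $C$ be a general curve with Newton polygon $\Pi$, and let $r_i$ be the divisibility of $v_i$ in the dual of $L'$. Put $B=\frac12C+\sum(1-1/r_i)D_i$, where the $D_i$ are the toric divisors.

Lattice polygons are very ample, so by Bertini's theorem a toric resolution is a log resolution. The log discrepancy of a toric divisor $v$ is $\frac12(v(w)-\min_\Pi v)>0$. Thus $(X,B)$ is a Calabi--Yau pair of index $2n'$.
\end{example}

\begin{example}
Let $I\in\II$ be odd. For $p\ne2$ take the double cover of the pair of index $2I$ from Example \ref{even}. For $p=2$ it suffices, by tame covers, to realize $d=\sum w_i$ for the quadruples
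\begin{gather*}
(14,5,3,11),\ (11,5,2,9),\ (9,7,4,5),\ (10,1,3,7),\\
(7,5,4,3),\ (7,3,2,5),\ (7,1,4,3),\ (5,3,4,1).
\end{gather*}
Take four general lines $L_i\subset\PP^2$, $i\in\ZZ/4$, with coefficients $1-w_i/d$. If $w_i\nmid d$, then $d=k_iw_i+w_{i+1}$. For such $i$ blow up $L_i\cap L_{i+1}$ with weights $(k_i,1)$. The new curve has log discrepancy $1$, and now $L_i^2\le1-k_i<0$.

Among the lines with $w_i\nmid d$ only opposite ones meet, and for these $(k_i-1)(k_{i+2}-1)>1$. So all the lines with $w_i\nmid d$ can be contracted. The result is a Calabi--Yau pair of index $d$.
\end{example}

\section{\bf Beginning of the proof}

It remains to prove that $I\in\II$. Extract the finitely many exceptional divisors with $1/a(E)\in\ZZ$. This preserves the hypotheses and the index. So \emph{we assume that there are no such divisors}.

Let $Y\to X$ be the minimal resolution, $B_Y$ the crepant boundary and $D=\Supp B_Y$. If $B_Y=0$, then $I\mid12$ by \cite{BM}. So we assume that $B_Y\ne0$, and then $Y$ is birationally ruled.

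\begin{proposition}\label{toric}
At each point $x$ the pair has the same weighted dual graph as the toric pair $\CC^2/\mu_{r_x}$, where $\mu_{r_x}$ acts with faithful determinant and the boundary is the branch divisor. In particular $D$ has simple normal crossings and is a chain near the fibre over $x$.
\end{proposition}
\begin{proof}
The graph of a log resolution is a tree of rational curves, so it is also the graph of a complex germ. Divisors with $a(E)\le1$ are obtained by blowing up nodes, so they correspond on the two germs. The index one cover of the complex germ is Du Val. A crepant divisor over the cover would give a divisor with $1/a(E)\in\ZZ$. Hence the cover is smooth.
\end{proof}

\subsection{Local data}
Complete the chain over $x$ by germs $D_1,D_2$, which are components of $B$ or general germs. The divisors obtained by blowing up nodes correspond to the primitive vectors $v=(\ord\widehat D_1,\ord\widehat D_2)$ of a lattice $\NN\supset\ZZ^2$ of index $r_x$. The function $a$ is the sum of the coordinates, and it embeds $\NN/\ZZ^2$ in $\QQ/\ZZ$.

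Let $\Cl_x$ be the group of integral combinations of germs $\hG$, modulo principal divisors. It is dual to $\NN/\ZZ^2$ and is generated by $K_X+B$.

Write $v=(\alpha,\beta)/n_v$ with $\alpha,\beta$ coprime, and put
\[
k=r_x/n_v,\qquad w=\alpha+\beta,\qquad\Lambda=k\alpha\beta .
\]
We call $(k;\alpha,\beta)$ the \emph{type} of $v$. Then $a(E_v)=w/n_v$ in lowest terms. On the model extracting only $E_v$ we have $E_v^2=-1/\lambda$, where $\lambda=\Lambda/n_v$.

Let $\G\not\subset\Supp B$ be a curve, and let $y$ be a point of its normalization over $x$. Let $r_y$ be the denominator at $y$ of the restriction of $K_X+B$. Let $d_y$ be the coefficient of the different of $K_X+B+\G$. Put
\[
k_y=r_x/r_y,\qquad e_y=r_y(d_y-1)+1\in\ZZ_{\ge0}.
\]
Then $e_y=0$ exactly when $(X,B+\G)$ is plt at $x$. We say that $y$ is \emph{monomial of type} $(k;\alpha,\beta)$ if $\G$ has one branch at $x$, and this branch meets some $E_v$ of that type transversally away from the nodes.

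\begin{lemma}\label{branch}
Let $\G$ have one branch at $x$. If $y$ is monomial, then $r_y=n_v$, $k_y=k$ and $e_y=\Lambda-w+1$. Otherwise $d_y\ge2$. In both cases $k_y\le e_y+1$. If $k_y=5$ and $e_y\le7$, then $y$ is monomial of type $(5;1,1)$.
\end{lemma}
\begin{proof}
The branch meets some $E_v$ away from the nodes, say with multiplicity $j$. Then $r_y$ is the order of $jv$ in $\NN/\ZZ^2$, so $k_y=k\gcd(j,n_v)$. Also $d_y\ge j(1-a(E_v)+j\lambda)$, with equality for $j=1$. For $j\ge2$ we have $j\Lambda-w\ge jk-2\ge0$. Hence $d_y\ge2$ and $e_y\ge j+jk-2$. All the assertions follow.
\end{proof}

Components of $B$ are smooth and plt. For them put $r_y=r_x/r_\G$, $d_y=1-1/r_y$ and $e_y=0$. For any curve put $n_\G=r_\G\lcm_yr_y$. Adjunction gives $\hG\cdot\G=2g-2+\sum d_y$, where $g$ is the geometric genus. If $g=0$, the numbers $r_y>1$ form a signature, and
\begin{equation}\label{adj}
n_\G\hG^2=2g_0-2+\sum_y\frac{n_\G}{r_y}\,e_y .
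\end{equation}
The only type with $\Lambda=w$ is $(2;1,1)$. So \eqref{adj} gives the following.

\begin{corollary}\label{neg}
A curve with $\G^2<0$ is smooth and rational. With $n=n_\G$, it is of one of two kinds.
\begin{enumerate}
\item It is plt everywhere, and $\hG^2=-2/n$. It has no special points, or two of index $n$.
\item It is not in $B$, $n$ is odd, and $\G^2=-1/n$. Its special points are a \emph{fork}, of type $(2;1,1)$ and index $2n$, and for $n>1$ one plt point of index $n$.
\end{enumerate}
\end{corollary}

\subsection{}\label{weights}
Let $\G\not\subset\Supp B$ be plt at $x$. Then $\tau=-(K_X+B+\G)$ generates $\Cl_x$. A divisor having local intersection $b/r_x$ with $\G$ has class $b\tau$.

Suppose that $\G$ is of the second kind and $x$ is its plt special point. The restriction of $K_X+B$ to $\G$ has degree zero and fractional part $-2/n$ at the fork. Hence
\[
K_X+B=2\tau,\qquad\G=-3\tau\qquad\text{in }\Cl_x .
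\]
If a component $S$ of $B$ passes through $x$, the classes integral along $S$ form a subgroup of index $r_S$. This subgroup contains $\G$, so $r_S=3$.

\begin{proposition}\label{lift}
If $X$ is rational and $H^0(Y,\Omega^1_Y(\log D)\otimes\omega_Y)=0$, then $I\in\II$.
\end{proposition}
\begin{proof}
We have $H^2(T_Y(-\log D))=0=H^2(\OO_Y)$. So $(Y,D)$ lifts projectively to the Witt vectors, as in \cite{Ka}. Keep the coefficients and contract the lifted chains on the geometric generic fibre. This gives a rational Calabi--Yau pair of index $I$, and Theorem \ref{zero} applies.
\end{proof}

\section{\bf Fibration case}

\begin{proposition}\label{fib}
If $X$ has a fibration $f\colon X\to T$, then $I\in\II$. If $X$ is rational and the fibres have arithmetic genus one, then $I\le24$.
\end{proposition}

If $X$ is irrational, we take for $f$ the Albanese ruling. Let $F_u$ be the fibre over $u\in T$, and let $F$ be a general fibre. Let $e$ be the common denominator of the horizontal coefficients of $B$. Then $e(K_X+B)\sim\sum\beta_uF_u$ with $\sum\beta_u=0$.

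Let $n_u$ be the denominator of $\beta_u$. Put $\Sigma=\{u\mid n_u>1\}$ and $s=|\Sigma|$. For a component $\G$ of $F_u$ the number $r_\G\beta_u\ord_\G F_u$ is an integer. Therefore
\begin{equation}\label{lct}
a(\G)/\ord_\G F_u\le1/n_u .
\end{equation}
If $T=\PP^1$, the $n_u$, $u\in\Sigma$, form a signature, and $I\mid en$ with $n=\lcm n_u$.

\begin{lemma}\label{enum}
If a signature has $s\ge3$ and $\sum1/n_u\ge\frac23(s-2)$, then $n\le12$ or $n\in\{14,18\}$. If $\sum1/n_u\ge\frac34(s-2)$, then $n\le12$.
\end{lemma}
\begin{proof}
For $s=3$ the least order is at most $4$, and $n$ is the least common multiple of the two smallest orders. The only solutions with $n>12$ are $(2,7,14)$ and $(2,9,18)$.

For $s\ge4$ we have $\sum(\frac23-\frac1{n_u})\le\frac43$, and each prime power dividing $n$ divides two of the $n_u$. Hence $n\mid12$, or the signature is $(2,2,5,5)$.
\end{proof}

{\bf A).} \emph{The fibres have genus one.} Here $e=1$. The relatively minimal model is a Halphen surface \cite[\S2]{CD}. It has at most one multiple fiber, of multiplicity $m$ say, and $K\equiv-F/m$. The boundary is $\sum b_uF_u$ with $\sum b_u=1/m$. The set $\Sigma$ contains the multiple fibre and every $u$ with $b_u>0$.

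Let $m_u$ be the multiplicity of $F_u$, and let $(1-l_u/12)/m_u$ be its log canonical threshold. By the Kodaira list, $l_u\in\{0,2,3,4,6,8,9,10\}$ and $l_u\le\rho_u+2$, where $\rho_u+1$ is the number of components. Also $\sum\rho_u\le8$. The thresholds of the $F_u$ with respect to the pair are positive. By \eqref{lct},
\begin{equation}\label{halphen}
0<s-1-\sum_\Sigma\frac{l_u}{12m_u}\le\sum_\Sigma\frac1{n_u}\qquad(s>0).
\end{equation}

For $s\ge3$ the middle term is at least $\frac56(s-2)$, so $n\le12$. For $s=2$ we have $\sum l_u\le12$, so the middle term is at least $1/12$ and $n\le24$.

Suppose $n=23$, and take a non-multiple $F_u$ with $u\in\Sigma$. Its threshold with respect to the pair, multiplied by $23$, lies in $[\frac{11}{12},1]$ and is congruent to $l_u/12$ modulo $\ZZ$. So $l_u=0$. Then the middle term of \eqref{halphen} is at least $1/6>2/23$, a contradiction.

\medskip
{\bf B).} \emph{The fibres are rational.} Write the horizontal boundary as $B_h=\sum b_iC_i$, with $d_i=C_i\cdot F$. The numbers $r_{C_i}$, each repeated $d_i$ times, are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

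We may replace $\G$ in \eqref{lct} by a divisor $\G_u$ which is monomial in a parameter on $T$ and some coordinate on the generic fibre. Indeed, obtain $\G$ from a $\PP^1$-bundle by blowing up its centres. After the last divisor of multiplicity one in the fibre, the divisors remain monomial as long as nodes are blown up. Suppose the next centre is a smooth point of the reduced fibre, lying on $E$. Then $\ord_EF_u\ge2$, so $B_h\cdot E\le1$. By inversion of adjunction $B_h+E$ is log canonical at that point. Hence $a(E)/\ord_EF_u\le a(\G)/\ord_\G F_u$, and we take $\G_u=E$.

Start from a $\PP^1$-bundle dominated by $Y$, and modify it over each $u\in\Sigma$ so that the reduced fibre is $\G_u$. Call the result $\overline X$. Put $\chi=2g(T)-2+s$ and $\Delta=K_{\overline X}+\sum\G_u-\chi F$. Then $\Delta^2=0$, since this holds for a $\PP^1$-bundle and is preserved by locally toric modifications.

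Write $C_i\equiv-\frac{d_i}2\Delta+c_iF$, so that $C_i\cdot C_j=d_ic_j+d_jc_i$. Adjunction gives $(K_{\overline X}+\sum\G_u+C_i)\cdot C_i\ge\chi$. Thus $c_i\ge-\chi/2$ if $d_i\ge2$. If $c_1<0$, then $c_j\ge-d_jc_1/d_1$ for $j\ne1$, and so $\sum b_ic_i\ge2c_1(b_1-1/d_1)$. For $\chi\ge0$ the Calabi--Yau condition and \eqref{lct} now give
\begin{equation}\label{ruled}
\sum_\Sigma\frac1{n_u}\ge\chi+\sum b_ic_i\ge\vartheta\chi ,
\end{equation}
where $\vartheta=\frac34,\frac23,\frac34,1$ for $e=2,3,4,6$ respectively.

(1). Let $g(T)\ge1$. By \eqref{ruled}, $g(T)=1$, $s=0$, all $c_i=0$, and there is no vertical boundary. So the $C_i$ are disjoint elliptic curves. If all of them are sections, $\overline X$ is a product and $I=e$.

Otherwise let $C$ be one of them with degree $d\ge2$, and put $A=-f_*(K_{\overline X}\cdot C)\in\operatorname{Pic}T$. The projective bundle formula gives $f_*(C^2)=dA$. Since $\omega_C$ is trivial, $(d-1)A=0$. Write $e(K+B_h)\sim f^*A'$. Intersecting with $C$ shows that $dA'\in\ZZ A$. Hence $I\mid ed(d-1)$, so $I$ divides $18$ or $24$.

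(2). Let $T=\PP^1$ and $s\ge3$. Then $en\in\II$ by \eqref{ruled} and Lemma \ref{enum}. For $e=6$ we use that $g_0\le1$, so $n\le6$. If $s=0$, then $I\mid e$.

(3). Let $T=\PP^1$ and $\Sigma=\{0,\infty\}$. On a suitable $\PP^1$-bundle each $\G_u$ is a fibre, or a weighted blow-up determined by its centre and weights. There are two disjoint sections whose union contains both centres. So $\overline X$ is toric.

Take the same toric surface over $\CC$. Replace each non-toric boundary component by a general curve with the same Newton polygon. The toric log discrepancies do not change. So the new sub-pair is klt, has index $I$, and still satisfies \eqref{lct} for $\G_0$ and $\G_\infty$.

A resolution $Z$ of its canonical cover has a regular $2$-form $\omega$. It also has an elliptic fibration $f'$ over a cyclic cover $T'\cong\PP^1$ of $T$, branched at most over $\Sigma$. Over every point of $T'$ there is a divisor $E$ with $1+\ord_E\omega$ at most the multiplicity of $E$ in the fibre. Over $\Sigma$ this follows from \eqref{lct}, and elsewhere from the effectivity of the boundary. Hence $\omega$ trivializes $f'_*\omega_Z$.

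The Jacobian of $f'$ is therefore a K3 surface, and $\mu_I$ acts on it faithfully on the $2$-form. Theorem \ref{zero} gives $I\in\II$. This proves Proposition \ref{fib}.

\medskip
From now on we may assume that $I>2$, that $X$ is rational and has no fibration, and that there is a nonzero $\theta\in H^0(\Omega^1_Y(\log D)\otimes\omega_Y)$.

\section{\bf Case $p\nmid I$}

The canonical cover $Z$ is smooth by Proposition \ref{toric}, and $K_Z\sim0$. Let $g$ generate the covering group. We use the classification \cite{BM}.

The form $\theta$ gives a nonzero regular $1$-form on $Z$, so $Z$ is not a K3 surface \cite{RS}. It is not bielliptic or quasi-bielliptic, since the Albanese fibration would descend to $X$. If $Z$ is abelian, the linear part of $g$ has order at most $12$, so $I\le12$. It remains to treat an Enriques surface. Then $p=2$ and $I$ is odd.

Consider any automorphism of odd order. Let $L$ be its invariant lattice in the even unimodular lattice $\Num Z$ of rank $10$, and let $\Phi$ be its characteristic polynomial on $L^\perp$. If $L$ is isotropic, the automorphism preserves a fibration. Indeed, the unique nef class in the nodal Weyl orbit of an invariant class is invariant.

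The rank of $L$ is even, and $\det L=-\Phi(1)$ modulo squares. In rank at least $6$ the lattice $L$ is isotropic. In rank $4$ we have $\Phi(1)\in\{3,7,15,27\}$. At each prime either $\det L$ has odd valuation or $L$ is even unimodular, so $L$ is again isotropic.

For $g$ the rank is therefore $2$, and $\Phi(1)$ is not a square. In terms of cyclotomic polynomials, $\Phi=\Phi_3\Phi_7$ or $\Phi_3^2\Phi_5$. Then $g^3$ preserves a fibration. By Proposition \ref{fib}, $I/3\in\{5,7,15,21,25\}$. The value $25$ is impossible, because it forces $e=1$.

Suppose $I=45$ or $63$. Then $g'=g^{I/3}$ has order $3$ and acts trivially on $\Num Z$. Let it have $j$ isolated fixed points, and put $\alpha=\sum(1-p_a(C))$ over its fixed curves. The topological Lefschetz formula gives $j+2\alpha=12$. The Lefschetz formula for $\OO_Z$ \cite{Do} reads
\[
1-\zeta'+\zeta^2=-\zeta(j-\alpha)/3 .
\]
Here $\zeta$ is a primitive cube root of unity, and $\zeta'$ is the eigenvalue on $H^1(\OO_Z)$. Hence $j-\alpha=6$ and $\alpha=2$.

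A fixed curve of genus at least $2$ would be horizontal for a genus one fibration. The quotient by $g'$ would then have horizontal type $(3,3,3)$, so the fixed locus would have degree $3$ on a fibre. This is impossible, since the fibre class is divisible by $2$.

So exactly two fixed curves are rational. They are disjoint $(-2)$-curves, and $g$ preserves each of them. This contradicts $\operatorname{rk}L=2$. Thus $I\in\{15,21\}$.

\section{\bf Case $p\mid I$. The zero curve}

Put $\eta=dh/h\ne0$. Its poles on $Y$ are the components of $D$ along which $(I/p)B_Y$ is not integral. At least one pole exists. Let $M$ be the zero divisor on $X$ of $\eta$ as a form with logarithmic poles along $\Supp B$. Every component of $M$ has $r_\G\mu(\G)\ge2$.

The form $\eta\wedge\theta$ gives a section of $2K_X+\lceil B\rceil\le2(K_X+B)$. It vanishes because $I>2$. Hence $\theta$ is a multiple of $\eta$, and $K_X+M\sim M''\ge0$.

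The divisor $M-M''-B$ is nonzero and numerically trivial. Its positive and negative parts have no common component, so they are nef. Thus $M$ is not negative definite.

Let $\Theta=\sum\G_i$ be a minimal reduced subcurve of $M$ which is not negative definite. It is indefinite, because $X$ has no fibration. We write $r_i,n_i,\mu_i$ for $r_{\G_i},n_{\G_i},\mu(\G_i)$. Let $P_i=\hG_i+\sum_{j\ne i}P_{ij}\hG_j$ be orthogonal to all $\G_j$ with $j\ne i$. It is nef and big. Put
\[
\sigma_i=n_iP_i^2,\qquad N=\lcm\{r_x\mid x\in\Theta\},\qquad t=I/N .
\]

Write $I=mq$, where $p\nmid m$ and $q=p^a$. Let $X_j$, $0\le j\le a$, be the normalized cover given by $h^{1/(mp^j)}$, and put $V=X_0$. The pair on $V$ has a non-integral log discrepancy, so $V$ is ruled. It is rational, since otherwise its Albanese fibration would descend to $X$. From now on we use only that $X$ and $V$ are rational and that $\Theta$ is indefinite with negative definite proper subcurves.

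\begin{lemma}\label{harm}
\begin{enumerate}
\item $\mu(E)\ge\ord_EM$ for every divisor $E$ over $X$, and $p\mid t$.
\item Suppose that $\Theta\cup\Supp B$ is toric at every point of $\G_i$. Suppose also that either $p\nmid\mu_i$, or $\G_i$ is rational and at most two of its points are special or lie on other components of $\Theta$. Then $(\sum\mu_j\G_j)\cdot\G_i\le0$.
\item Let $\G\subset\Theta$ be a smooth rational curve, not in $B$, with exactly two special points. Let one be plt and the other monomial with divisor $E_v$. Then
\[
(\mu(\G)-1)\lambda\le\mu(E_v)\le\mu(\G)(\lambda-\G^2).
\]
If $\G^2>0$, then $p\mid\mu(E_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{log}(1), $M'$ has nonpositive degree on each rational component of $D'$ with at most two neighbours. So over a point where $D'$ is a chain, $M'$ is at least the pull-back of its image.

Taking $D'=D$ gives the inequality in (1) on $Y$, and then on all higher models. Since $M'$ misses the poles, $r_x\mid I/p$ for $x\in M$. Taking $D'=D\cup\Theta$ gives (2).

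For (3), resolve by blowing up nodes, and let $D'$ consist of $\G$, $D$ and the exceptional curves. The lower bound follows from (1). Let $E'$ and $\lambda'$ belong to the plt point. Then $\mu(E')\ge\mu(\G)\lambda'$, and the strict transform of $\G$ has square $\G^2-\lambda-\lambda'$. Its intersection with $M'$ is nonpositive, which gives the upper bound. If $p\nmid\mu(E_v)$, then $M'$ is nonpositive on every component of the pull-back of $\G$. This is impossible when $\G^2>0$.
\end{proof}

For a curve $\G\subset X$, take the invariant $\mu$ of $d\log h^{1/(mp^j)}$ along a curve of $X_j$ over $\G$. Divide it by the ramification index over $X$, and call the result $\mu^{(j)}$. Thus $\mu^{(0)}=\mu(\G)$. Put
\[
\eps_\G=c\,r_\G\sum_{j<a}\mu^{(j)}-1\ \ge\ c\,r_\G\mu(\G)-1,\qquad \eps_i=\eps_{\G_i}.
\]
If $h$ is a $p^b$-th power times $1+\psi$, with $b\le a$ and $\ord_\G\psi\ge\kappa\ge1$, then
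\begin{equation}\label{higher}
\mu^{(j)}\ge\kappa/p^j\qquad(j<b).
\end{equation}
Let $\G$ be rational and not in $B$. Then $n_\G(K_X+B)$ is principal on the normalization of $\G$. So \eqref{higher} with $\kappa=1$ gives
\begin{equation}\label{second}
\eps_\G\ge c\mu(\G)-1+c/p\qquad\text{if }p^2\mid I/n_\G .
\end{equation}

\begin{proposition}\label{star}
We have $\sigma_i\eps_i\le2$. If $I/n_i$ is not a power of $p$, then $\sigma_i\eps_i\le1$.
\end{proposition}
\begin{proof}
Lemma \ref{log}(2) gives divisors $\Delta_j$ with $K_{X_j}+\Delta_j\equiv0$. On $X_a$, a curve over $\G$ with ramification index $R$ has coefficient $1+R\eps_\G/r_\G$.

The $\Delta_j$ are effective. More precisely, each coefficient is at least $1-1/r$, where $r$ is the denominator of the pull-back of $K_X+B$ along the curve. This holds on $V$. At a pole, a step replaces $r$ by $r/p$ and preserves the bound. At an unramified step the coefficient does not decrease. At any other step $\mu\ge1$, and $p(1/r-c)\le1/r$.

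Contract the other components of $\Theta$, and their preimages on $X_a$. Let $\G'_1,\dots,\G'_k$ be the curves over $\G_i$, each of degree $d$. Then
\[
\Big(K+\sum\G'_j\Big)\cdot\G'_1\le-\eps_i\,r_id\,P_i^2 .
\]
By adjunction the left side is at least $-2$. It is at least $-1$ if $k>1$, because the support of a nef and big divisor is connected.

The pull-back of $K_X+B$ is principal, so $n_i\mid r_id$. Finally $I=kRd$, and $R$ and $r_i$ have the same prime-to-$p$ part. So if $I/n_i$ is not a power of $p$, then $k>1$ or $r_id\ge2n_i$.
\end{proof}

\begin{lemma}\label{sat}
Let $t_0\mid t$ be a power of $p$ such that $(I/t_0)(K_X+B)$ is trivial on $\Theta$. Then there is a nonempty set of components, called \emph{saturated}, for which
\[
\mu_i\ge t_0,\qquad\eps_i\ge r_i(t_0-1)-1,\qquad\sigma_i(t_0-2)<2 .
\]
If $\G_i$ is the only saturated component, then $P_{ij}<r_j$ and $\eps_j\ge(t_0-1)P_{ij}-1$ for $j\ne i$.
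\end{lemma}
\begin{proof}
Choose local equations $w_\alpha$ of $(I/t_0)(K_X+B)$ whose ratios equal $1$ on $\Theta$. The units $\phi_\alpha=h/w_\alpha^{t_0}$ agree modulo $\OO(-t_0\Theta)$. We may assume that they equal $1$ on $\Theta$. Put
\[
\kappa_i=\min\{t_0,\ord_{\G_i}(\phi_\alpha-1)\},\qquad\Xi=\sum\kappa_i\G_i .
\]
Call $\G_i$ saturated if $\kappa_i=t_0$.

On an unsaturated $\G_j$ the functions $\phi_\alpha-1$ give a nonzero section of $\OO(-\Xi)$, so $\Xi\cdot\G_j\le0$. As $\Theta$ is indefinite, some component is saturated. If only $\G_i$ is, then $\Xi\ge t_0P_i$. Now \eqref{higher} and Proposition \ref{star} give everything except the strictness in $\sigma_i(t_0-2)<2$.

Suppose equality holds. Then $r_i=1$, and in the proof of Proposition \ref{star} we have $k=1$ and $d=n_i$. So $p\mid R$. At the first ramified step, $\mu^{(j)}$ is an integer prime to $p$. But equality also forces $\mu^{(j)}=t_0/p^j$ for $p^j<t_0$, and $\mu^{(j)}=0$ for the other $j$. This is a contradiction.
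\end{proof}

\begin{proposition}\label{degen}
If $p=2$ and $r_i\mu_i=2$ for all $i$, then $I\mid48$.
\end{proposition}
\begin{proof}
Here $M$ has multiplicity $\mu_i$ along $\G_i$. If $\Theta$ is reducible, each component has at most two special points by Corollary \ref{neg}. Lemmas \ref{log}(1) and \ref{harm}(1) then give $M\cdot\G_i\le0$ for all $i$, which is impossible. So $\Theta=\G$ is irreducible. It is not in $B$, by Lemma \ref{harm}(2).

Take the minimal embedded resolution of $\G$, and let $D'$ consist of $\G$ and the exceptional curves. Let $s$ be the number of points $y$ over singular points of $X$ or $\G$. The same lemmas give $2\G^2\le2g-2+s$.

At a plt singular point whose chain has determinant $\delta\ge3$, the number $2\lambda$ lies in $\frac1\delta\ZZ\setminus\ZZ$. Since $\mu(E_v)$ is an integer, such a point improves the inequality by $1/\delta\ge1/r_x$. By adjunction we get $2g-2+\sum T_y\le0$, summed over the points with $d_y>0$. Here
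\begin{itemize}
\item $T_y=1-2/r_x$ at a plt point of type $A_1$, where $r_x\ge4$ is even;
\item $T_y=1-1/r_x$ at any other plt singular point, where $r_x\ge3$;
\item $T_y=2d_y\ge1$ at a plt smooth point;
\item $T_y=2d_y-1\ge1$ at a non-plt point.
\end{itemize}
Always $T_y\ge\frac12$, and $T_y\ge d_y$ except in the first case. Since $\G^2>0$, the first case occurs and $g=0$.

Suppose there is a non-plt point. With only one further point we would get $\G^2\le0$. So there are two further points, both of index $4$, and the non-plt point has $d_y=1$. It is then of type $(2;1,1)$ and has index $2$.

Suppose all the points are plt. Then there are four points of index $4$, or three points two of which have index in $\{3,4,6,8\}$.

In all cases $\G\cong\PP^1$ and $N\mid24$. The prime-to-$p$ part of $t$ gives a cover which is \'etale over $\G$, and the preimage of $\G$ is connected. So $t$ is a power of $2$. Since $\sigma\ge1$, Lemma \ref{sat} gives $t=2$.
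\end{proof}

From now on we exclude the situation of Proposition \ref{degen}. Call $\Theta$ \emph{light} if $d_y+(\sum_{j\ne i}\hG_j\cdot\G_i)_y<2$ at all points $y$ of all components $\G_i$. Otherwise call it \emph{heavy}.

\begin{lemma}\label{tree}
The components of $\Theta$ are rational and unibranch, and they form no cycle. Some $x\in\Theta$ has $m\mid r_x$, so $t$ is a power of $p$. Lemma \ref{sat} applies with $t_0=t/p$, and with $t_0=t$ if $\Theta$ is light.
\end{lemma}
\begin{proof}
Let $\Theta_j\subset X_j$ be the reduced preimage of $\Theta$. It is connected. The divisor $\Delta_1-\Theta_1$ is effective and nonzero, so $H^0(K_{X_1}+\Theta_1)=0$. The surface $X_1$ is ruled and unirational, hence rational, so $H^1(\OO_{X_1})=0$. Therefore $H^1(\OO_{\Theta_1})=0$.

So $\Theta_1$ is a tree of smooth rational curves, and it is homeomorphic to $\Theta_0$. The group $\mu_m$ has a fixed point on $\Theta_0$, and $\Theta=\Theta_0/\mu_m$. This proves the first two assertions.

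The line bundle $\mathcal L=\OO_\Theta(N(K_X+B))$ becomes trivial on $\Theta_1$. The Frobenius of $\Theta_0$ factors through $\Theta_1$, so $\mathcal L^p$ is trivial on $\Theta_0$. The trivialization is invariant, as one sees at the fixed point. Hence $\mathcal L^p$ is trivial.

The different is at least the conductor. So a light $\Theta$ is seminormal, and then $\mathcal L$ itself is trivial.
\end{proof}

\subsection{}\label{tvalues}
Let $p\le5$ and let all $\sigma_i\ge1$. By Lemmas \ref{sat} and \ref{tree}, we have $t\in\{2,3\}$ for light $\Theta$ and $t\in\{2,3,4,5,9\}$ for heavy $\Theta$. The value $t=3$ in the light case, and the value $t=9$, require some $\sigma_i<2$.

\section{\bf Case $p\le5$ and $\Theta$ irreducible}

Write $\Theta=\G$ and drop the indices. By \eqref{adj}, $\sigma$ is a positive integer.

Suppose $\G$ is in $B$. Then $p\mid\mu$ by Lemma \ref{harm}(2), so $\eps\ge(p-1)r-1$. Also $\sigma=2g_0-2$. Proposition \ref{star} gives $p=r=g_0=2$. The curve is light, so $t=2$. Then $I=4\lcm r_y$ with $\lcm r_y\le10$, and $I\in\II$.

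Now let $\G\not\subset\Supp B$, and put $\ell=N/n$. Then $\ell$ divides $\lcm k_y$, and
\[
\sum(k_y-1)\le\sum e_y\le\sigma+2-2g_0 .
\]
If $\ell$ is a power of $p$ or is prime to $p$, it divides a single $k_y$. In the second case this follows from Lemma \ref{tree}. For $p=2,3,5$ respectively, Proposition \ref{star} and \eqref{second} give
\begin{equation}\label{sigma}
\sigma\le4,6,3\ \text{ always},\qquad\sigma\le2,3,2\ \text{ if }I\ne pn .
\end{equation}
They also give
\begin{equation}\label{mixed}
\sigma=1\ \text{ if $I/n$ is not a power of $p$ and either $p^2\mid I/n$ or $p=5$.}
\end{equation}

Say that $\G$ \emph{has one vertex} if it satisfies the hypothesis of Lemma \ref{harm}(3). Then $\sigma=\Lambda-w-1$ and $N=kn$, and that lemma gives
\begin{equation}\label{vertex}
\sigma\mu\le\Lambda,\qquad pn\le\mu(w+1).
\end{equation}

{\bf A).} \emph{$\G$ is heavy.} Some $d_y\ge2$, and $n$ is the least common multiple of the other $r_{y'}$. So $\G^2\ge1-1/n$, that is,
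\begin{equation}\label{heavy}
n\le\sigma+1 .
\end{equation}
If $I=pn$, then $I\le21$ by \eqref{sigma}. Assume $I\ne pn$.

(1). Let $\sigma=1$. If $n=2$, there is only one non-plt point and $\ell\le4$. If $n=1$, then $\ell\le4$ or $\ell=6$. Thus $N\in\{1,2,3,4,6,8\}$, which suffices for $t\le5$. If $t=9$, then $\mu\ge3$, and $\eps>1$ by \eqref{second}. So $\ell$ is a power of $3$, and $I\mid54$.

(2). Let $\sigma\ge2$. Then $t\le5$. By \eqref{mixed}, either $\ell$ is a power of $p$, or $t=p\le3$ and $p\nmid\ell$. In both cases $\ell\le\sigma+3$. For $p=2$ we have $n\le3$, and $I\mid16n$ or $I=2n\ell\le30$. For $p=3$ we have $I=3n\ell$ with $n\le4$ and $\ell\le5$. For $p=5$ we have $I=25n$ with $n\le3$.

All these numbers lie in $\II$, unless $p\ge3$, $\ell=5$ and $n\ge3$. In that case Lemma \ref{branch} gives a point $y$ of type $(5;1,1)$, and $r_y=n$. By \eqref{adj}, a second non-plt point would have type $(2;1,1)$ and index $2n$, making $\ell$ even. So $y$ is the only non-plt point, and $d_y=1+3/n\ge2$. Hence $n=3$, $\sigma=2$, and $\G$ has one vertex. Now \eqref{vertex} gives $\mu=2$ and $3p\le6$, a contradiction.

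\medskip
{\bf B).} \emph{$\G$ is light.} All its points are monomial. By \ref{tvalues}, either $t=2$, or $t=3$ and $\sigma=1$. For $t=2$ it suffices to show that $N\le22$ or $N=24$. For $t=3$ it suffices to show that $N\le12$ or $N\in\{14,18\}$. If $\ell>1$, then $\sigma\le2$.

(1). Let $g_0\ge1$. For $t=3$ we have $g_0=1$ and $\ell\le2$, so $N\le12$. For $t=2$, either $\ell=1$ and $g_0\le3$, or $g_0=1$ and $\ell\le3$. So $N\le18$.

(2). Let $g_0=0$, and suppose some non-plt point has $r_y=1$. Then $n\le\sigma+2$ by \eqref{adj}. For $t=2$ we get $N\le6$, or $n\le4$ and $\ell\le6$. For $t=3$ we get $n\le3$ and $\ell\in\{1,2,3,4,6\}$. These bounds suffice.

(3). Let $g_0=0$, and let the non-plt points be the two points with $r_y=n$. Then $\sigma=\sum(\Lambda_i-w_i)$. The restriction of $K_X+B$ has degree zero, so $n\mid w_1+w_2$. Also $n$ is prime to each $w_i$.

If $\ell=1$, then $w_i\le\Lambda_i-w_i+4$, so $N\le12$. Otherwise only the following types occur.
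\[
\begin{array}{c|c|c|c}
\Lambda-w&0&1&2\\\hline
\text{types}&(2;1,1)&(1;2,3),\ (2;1,2),\ (3;1,1)&(2;1,3),\ (4;1,1)
\end{array}
\]
For $\sigma=1$ the number $N$ divides $14$, $10$ or $6$. For $\sigma=2$ the pair $(2;1,2)$, $(3;1,1)$ is excluded by \eqref{mixed}. For the other pairs $N$ divides $6$, $16$ or $21$.

(4). Let $\G$ have one vertex. For $t=2$ the possible types are listed below. The bounds come from \eqref{vertex} and Proposition \ref{star}, with \eqref{second} used in the first row.
\[
\begin{array}{c|c|c|c}
\sigma&\text{type}&\mu\le&N\le\\\hline
1&(2;1,3)&5&24\\
1&(4;1,1)&4&24\\
2&(1;2,5)&4&16\\
2&(2;1,4)&4&24\\
2&(3;1,2)&3&18\\
2&(5;1,1)&2&15\\
4&(1;2,7),\ (1;3,4)&3&15
\end{array}
\]
Since $k\mid N$, we have $N\ne23$. For $t=3$ only the first two rows occur. There $k$ is even, so $\eps\le1$ and $\mu\le3$. Then \eqref{vertex} gives $N\le12$.

\section{\bf Case $p\le5$ and $\Theta$ reducible}

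\subsection{}\label{cartan}
This paragraph holds for every $p$. The components are as in Corollary \ref{neg}. Put $\nu_i=-2/\hG_i^2$, so that $N=\lcm\nu_i$. Two components meet in at most one point $x$. Write
\[
\hG_i\cdot\hG_j=b/r_x,\qquad f_i=\nu_i/r_x .
\]
Both $b$ and $f_i$ are integers, and $b$ is even if $x$ is a fork. We can have $f_i>1$ only in two ways. Either $x$ is ordinary on $\G_i$, or $x$ is the plt special point of a curve of the second kind, and then $f_i=2$.

The matrix $A=(-\nu_i\hG_i\cdot\hG_j)$ is an indefinite generalized Cartan matrix. Its proper principal submatrices are of finite type. By Lann\'er's classification \cite[\S6.9]{Hu}, such a diagram with at least four vertices is a cycle. So $\Theta$ has two or three components, by Lemma \ref{tree}.

Let $A_i$ be the submatrix omitting $i$. Then $\sigma_i=-\det A/\det A_i$ for a curve of the first kind, and $\sigma_i$ is half of this for the second kind. If all $b=1$ and there is no triple point, then $\Theta$ is light.

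\subsection{Two components}
Put $Q=b^2f_1f_2\ge5$. Then $\sigma_i=(Q-4)/2$ for the first kind. For the second kind $Q$ is even and $\sigma_i=(Q-4)/4$; moreover $2p\mid I/n_i$. So Proposition \ref{star} and \eqref{second} give
\[
Q\le14,16,10\qquad\text{for }p=2,3,5 .
\]

{\bf A).} \emph{$r_x=1$.} Then $N\mid f_1f_2$. If $b\ge2$, then $N\le4$ and all $\sigma_i\ge1$, so \ref{tvalues} gives $I\in\II$. If $b=1$, Lemma \ref{sat} leaves $t=2$; or $t=3$ and $Q\le11$; or $t\in\{4,5\}$ and $Q\le6$. In each case $tQ\in\II$.

\medskip
{\bf B).} \emph{$x$ is ordinary on $\G_1$, and $r=r_1>1$.} Then $\G_2$ is not in $B$.

(1). Let $\G_2$ be of the first kind. Then $b=f_2=1$ and $N=rQ$. As $\Theta$ is indefinite, Lemma \ref{harm}(2) forces $p\mid\mu_1$. So $(Q-4)((p-1)r-1)\le4$. For $p=2$ we get $r=2$, $Q\le8$; or $r=3$, $Q\le6$; or $r\le5$, $Q=5$. Otherwise $(p,r,Q)=(3,2,5)$.

If $t\ge4$, Lemma \ref{sat} gives $\eps_1\ge5$, whichever components are saturated. This contradicts Proposition \ref{star}. So $I=prQ\in\II$.

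(2). Let $\G_2$ be of the second kind and plt at $x$. Then $r=3$ by \ref{weights}, and $Q=2f_1$ with $f_1\ge3$. If $\mu_1=1$, Lemma \ref{harm}(2) gives $f_1\mu_2\le6$. If $\mu_1\ge2$, then $\eps_1\ge2$. Either way $f_1=3$, so $N=18$ and $\sigma_1=1$. If $t\ge4$, only $\G_2$ is saturated and $\eps_1\ge7/2$, which is impossible. So $I=36$ or $54$.

(3). Let $x$ be the fork of $\G_2$. Then $r=2$ and $N=2f_1\le8$, and all $\sigma_i\ge1$. The value $t=9$ requires $Q=8$, that is, $N=4$. So $I\in\II$ by \ref{tvalues}.

\medskip
{\bf C).} \emph{$x$ is special on both curves.} Then $f_i\le2$, so $b\ge2$. A component of $B$ meets a plt branch with $b=1$ and a fork with $b=2$. So $Q\ge5$ shows that neither curve is in $B$.

(1). Let $f_1=2$. Then $b=2$ and $r_x$ is odd, so both curves are plt at $x$. In $\Cl_x$ we have $\G_2=2\tau_1$, $\G_1=2\tau_2$ and $\tau_1+\G_1=\tau_2+\G_2$. Hence $\G_1=2\tau_1$. Also $\G_1=-3\tau_1$ by \ref{weights}. So $r_x=5$, $N=10$ and $\Theta$ is light. Thus $I=20$ or $30$.

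(2). Let $f_1=f_2=1$. Then $b\in\{3,4\}$, $N=r_x$ and $\sigma_i\ge5/2$. If $\Theta$ is heavy, then $r_x\le4$ and $t\le5$.

If $\Theta$ is light, then $t=2$, $b=3$ and $\mu_1\le3$. We may assume that $x$ is singular, since otherwise $r_x\mid3$. As $b>1$, both curves meet the same end $E_v$ of the chain, and $\lambda\le3/r_x$. Lemma \ref{harm}(3) gives $1\le\mu(E_v)\le15/r_x$. So $I=2r_x\le30$.

\subsection{Three components}
Now every $b$ equals $1$. The diagram is a triangle, or a chain whose products $A_{ij}A_{ji}$ are $(3,3)$ or $(3,2)$.

\medskip
{\bf A).} \emph{A triangle.} The three curves pass through one point $x$. After renumbering, $(f_1,f_2,f_3)=(f,1,1)$ with $f\in\{2,3\}$, and $N=fr_x$.

Suppose $x$ is the plt special point of $\G_1$, a curve of the second kind. Both $\hG_2$ and $\hG_3$ have the generating class $\tau_1$, so neither is in $B$. Then $\tau_2=\G_3=\tau_1$, and $-(K_X+B)=\tau_2+\G_2=2\tau_1$. By \ref{weights}, $4\tau_1=0$. This is impossible, since $r_x>1$ is odd.

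So $r_x=r_1$. If $\G_1$ is of the second kind, then $N=2$ and all $\sigma_i\ge1$. Otherwise all $\sigma_i\ge2(f-1)$. For $f=2$ this gives $r_1\le4$. For $f=3$ it gives $p=2$, $r_1\le3$, or $p=3$, $r_1\le2$. In each case $I\in\II$ by \ref{tvalues}.

\medskip
{\bf B).} \emph{The chain $(3,3)$.} The $\sigma_i$ are $4,1,4$. So $t=p\le3$, and $N=3r_i$ for some $i$. Here $r_i\le6$ for $p=2$, and $r_i\le4$ for $p=3$. So $I\in\II$.

\medskip
{\bf C).} \emph{The chain $(3,2)$.} Let $\G_2$ be the middle curve, joined to $\G_1$ by the triple bond. The $\sigma_i$ are $1,\frac12,2$, except that $\sigma_3=1$ if $\G_3$ is of the second kind. If $t\ge4$, only $\G_2$ is saturated.

(1). Let $\nu_1=3\nu_2$, and put $r=r_1=\nu_2$. Since $P_{21}=3/2$, Lemma \ref{sat} and Proposition \ref{star} give $t\le3$. They give $r\le6$ for $p=2$, and $r\le4$ for $p=3$. If $\nu_2=2\nu_3$, then $N=3r$ and we are done.

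Otherwise $N=6r$. If $\G_3$ is of the first kind, then $r_3=r$. So $r\le4$ for $p=2$, and $r\le3$ for $p=3$, which suffices.

If $\G_3$ is of the second kind, then $r$ is odd, and only $r=5$, $p=2$ has to be excluded. There $\mu_1=1$. Lemma \ref{harm}(2), applied to $\G_1$ and $\G_2$, gives $3\mu_2\le10$ and $5+\mu_3\le2\mu_2$. This contradicts $\mu_3\ge2$.

(2). Let $\nu_2=3\nu_1$. Then $\nu_2=3r_2$ and $\nu_3=2\nu_2$, so $N=6r_2$ and $P_{23}=1$. If $\G_3$ is of the first kind, then $r_3=3r_2\le4$. If it is of the second kind, then $r_2\mid3$ by \ref{weights}. For $t\ge4$, Lemma \ref{sat} would give $r_3>1$ and $\eps_3\ge2$, contrary to Proposition \ref{star}. So $I$ divides $36$ or $54$.

\section{\bf Case $p\ge7$}

We show that this case does not occur under the assumptions of \S6. Replace $X$ by $V$. The assumption of \S3 is preserved, and the new divisor $M$ contains the preimage of $\Theta$. Now $I=q$, and all $r_x$ are powers of $p$.

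First, $M$ contains the support of no fibre of a fibration $f$. Suppose it does. Then $\eta$ has no horizontal poles, because $M'$ misses the poles. The generic fibre is smooth of genus at most one, since $p\ge5$. The divisor $M$ has a horizontal component. If the genus is one, this component is a zero of $\eta$. So for either genus $\eta$ vanishes on the generic fibre, and hence is pulled back from the base.

The horizontal components of $B$ have degree at most $4$, so they are separable over the base. A form pulled back from the base therefore has no horizontal zeros, even as a logarithmic form. This is a contradiction.

So we can choose an indefinite $\Theta$ on the new surface, and \S6 applies. By \ref{cartan}, three components would require a ratio $\nu_i/\nu_j$ equal to $2$ or $3$. So there are at most two, and all $\sigma_i\ge\frac12$. Proposition \ref{star} shows that no component is in $B$, and that $\sigma_i\le2/(1-2/p)<3$. By Lemmas \ref{sat} and \ref{tree}, $\Theta$ is heavy and $t=p$.

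If $\Theta$ is irreducible, then $n\le3$ by \eqref{heavy}, and all $k_y\le5$. So $N=1$, and $\sigma=\G^2=2$ by the parity of $\G^2$. If $\Theta$ has two components, then $b\ge2$ and $Q<10$. So $b=3$, $N=r_x=1$ and $\sigma=5/2$. In both cases $I=p$ and all $\mu_i=2$.

Contract the second component, if there is one. The curve $\G'$ on $X_1$ over the remaining component has $\G'^2=\sigma/p$. By the proof of Proposition \ref{star}, its different has degree at most
\[
2-\sigma(1-2/p)\le4/p<2/3 .
\]
So $\G'$ contains at most one singular point of the surface, and such a point has index $2$. Hence $2\G'^2\in\ZZ$. But $2\G'^2$ equals $4/p$ or $5/p$. This contradiction completes the proof of Theorem \ref{main}.

\end{document}
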